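\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\C}{\mathbf C}
\newcommand{\N}{\mathbf N}
\newcommand{\R}{\mathbf R}
\newcommand{\T}{\mathbf T}
\newcommand{\Z}{\mathbf Z}
\newcommand{\KK}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\inv}{^{-1}}
\newcommand{\by}[1]{\xrightarrow{\,#1\,}}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\ad}{Ad}

\begin{document}

\title{Iterated Crossed Products and Nuclear $C^*$-Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


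\begin{abstract}
  We show that any two nonzero separable nuclear $C^*$-algebras $A$
  and $B$ are joined by a bounded number of crossed products:
  $B\otimes\KK$ is obtained from $A\otimes\KK$ by ten successive
  crossed products, five by the integers and five by the circle. In
  particular, a nonzero separable $C^*$-algebra is nuclear if and only
  if its stabilization is such a tenfold crossed product of the compact
  operators. No simplicity, regularity or UCT hypothesis is needed. The
  main tool is an infinite tensor product of nonunital $C^*$-algebras.
  It shows that every nonzero separable $C^*$-algebra is tensorially
  absorbed by one having no nontrivial automorphism-invariant ideal.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Imprimitivity and duality theorems allow one to trade a $C^*$-algebra
for another by forming crossed products and passing to Morita
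equivalent algebras. Kaliszewski, Muhly, Quigg and Williams \cite{kmqw}
set out to bring all such theorems into the single framework of Fell
bundles. In this paper we determine how far the trading can be carried
when the groups are amenable. Start with the complex numbers, and allow
finitely many Morita equivalences and crossed products by second
countable amenable groups. Every algebra that one meets is separable
and nuclear. We prove that one meets \emph{every} nonzero separable
nuclear $C^*$-algebra, that the groups $\Z$ and $\T$ suffice, and that
ten crossed products are always enough.

The first steps along this road are classical. Crossing $\C$ by $\Z$
gives $C(\T)$, and crossing again gives the rotation algebras. The
Morita equivalences among these, found by Rieffel \cite{rie:rotation},
are instances of the symmetric imprimitivity theorem of Green and
Raeburn \cite{rae}. The Stone--von Neumann theorem, which is the
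simplest case of Mackey's imprimitivity theorem, leads back from
$C(\T)$ to the compact operators. Takai \cite{tak} showed that a
crossed product by an abelian group can always be undone in the same
way, by crossing with the dual group.

For von Neumann algebras it has long been known where the road ends. By
the work of Connes, Krieger and Haagerup \cite{con,kri,haa}, an
injective factor with separable predual that is not of type~I is the
crossed product of $L^\infty(\T)$ by a single automorphism. It is
therefore reached from $\C$ in two steps. Nuclear $C^*$-algebras are
much more varied, and the attempts to build them from elementary pieces
have used further operations. The bootstrap class of Rosenberg and
Schochet \cite{rs} starts with the type~I algebras and admits
extensions and inductive limits, along with Morita equivalence and
crossed products by $\Z$ and $\R$. Its members satisfy the Universal
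Coefficient Theorem (UCT). The earlier result closest to ours is the
following theorem of Kirchberg and R{\o}rdam.

\begin{thm}[{\cite[Theorem~6.6]{kr}}]
  \label{KR}
  If $B$ is a separable nuclear $C^*$-algebra, then
  $B\otimes\OO_2\otimes\KK$ is isomorphic to a crossed product
  $R\rtimes\Z$, where $R$ is an inductive limit of algebras
  $C_0(\Gamma\setminus\{v\})\otimes M_k$, with $\Gamma$ a finite graph
  and $v\in\Gamma$.
\end{thm}

Harnisch and Kirchberg \cite{hk} went on to characterize the primitive
ideal spaces of separable nuclear $C^*$-algebras by related methods.
Kirchberg and R{\o}rdam also asked whether every stable separable
nuclear $C^*$-algebra is a crossed product by $\Z$ of an inductive
limit of type~I algebras \cite[Question~1.3]{kr}. In Theorem~\ref{KR},
tensoring with the Cuntz algebra $\OO_2$ erases everything about $B$
except its ideal structure, and that structure is built into the
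coefficient algebra $R$.

We keep all of $B$, and we prescribe the coefficient algebra. Our main
result, which we call the ``Transitivity theorem''
(Theorem~\ref{transitivity}), says that for \emph{any} two nonzero
separable nuclear $C^*$-algebras $A$ and $B$ there are actions for
which
\begin{equation}
  \label{ten}
  B\otimes\KK\cong (A\otimes\KK)\rtimes\Z\rtimes\Z\rtimes\Z
  \rtimes\T\rtimes\T\rtimes\Z\rtimes\Z\rtimes\T\rtimes\T\rtimes\T .
\end{equation}
Here each group acts on the whole of the algebra to its left. With
$A=\C$, this characterizes nuclearity. With $B=\C$, it says that every
nonzero separable nuclear $C^*$-algebra can be dismantled to the
compact operators. Since an action of $\T$ is the same as a coaction of
$\Z$, formula \eqref{ten} uses five actions and five coactions of a
single group.

When $A$ and $B$ are simple, a chain of this kind is a short deduction
from known results. Indeed, $\OO_2$ can be reached from $\C$ in three
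steps, and $A\otimes\OO_2$ and $B\otimes\OO_2$ are stably isomorphic by
Kirchberg's theorem. The difficulty lies with the ideals, and it is
already present for commutative algebras. An invariant ideal survives
in the crossed product, and a compact metric space may have no
homeomorphism except the identity. We therefore have to create
automorphisms. This is done by the ``Absorption theorem''
(Theorem~\ref{absorption}), which produces an algebra $D$ such that
$A\otimes D\cong D\cong B\otimes D$ and such that no nontrivial ideal
of $D$ is preserved by all automorphisms.

The Absorption theorem has a topological ancestor. Uspenski\u{\i}
\cite{usp} proved that for every nonempty space $X$ there is a nonempty
space $Y$ such that $X\times Y$ is homogeneous. For $C^*$-algebras one
must also retain local compactness, which infinite products usually
destroy. Infinite tensor products of nonunital $C^*$-algebras were
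studied by Blackadar \cite{bla:tensor}, relative to a choice of
projections, and by Grundling and Neeb \cite{gn}. Ours is taken
relative to strictly positive elements, and one extra factor $C_0(0,1]$
makes the connecting maps multiplicative. Reparametrizing this interval
gives automorphisms, much as Kirchberg and R{\o}rdam reparametrize the
interval underlying R{\o}rdam's algebra \cite{ror:ah} in the proof of
Theorem~\ref{KR}.

The remaining ingredients are three constructions of crossed products
by $\Z$, which we have collected in an appendix. They adapt familiar
ideas of Cuntz \cite{cun} and R{\o}rdam \cite{ror:infinite}, and we
give proofs because we need to count the steps.

We close with a word on the scope of the result. Inductive limits do
not occur in \eqref{ten}, but we use them freely in constructing the
actions, which carry all the information about $B$. The theorem does
not answer the question of Kirchberg and R{\o}rdam in the form in which
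they posed it, and because circle actions are involved it does not
decide the UCT problem. We do not know the least number that can
replace ten.

\section{Preliminaries}
\label{prelim}

All $C^*$-algebras other than multiplier algebras are separable, and
all locally compact groups are second countable. Ideals are closed and
two-sided. An ideal $I$ is \emph{invariant} under an automorphism
$\alpha$ if $\alpha(I)=I$, and it is \emph{characteristic} if it is
invariant under every automorphism. We write $\otimes$ for the minimal
tensor product, $\KK$ for the compact operators on $\ell^2$, and $\sim$
for Morita equivalence. By \cite{bgr}, $A\sim B$ if and only if
$A\otimes\KK\cong B\otimes\KK$.

We use the following standard facts without further comment; see
\cite{bla:book}. If $R$ is the closure of a directed union of
$C^*$-subalgebras $R_k$, then each ideal $J$ of $R$ is the closure of
$\bigcup_k(J\cap R_k)$, and $C\otimes R$ is the closure of the union of
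its subalgebras $C\otimes R_k$. If $M$ is a matrix algebra, a UHF
algebra or $\KK$, then each ideal of $R\otimes M$ has the form
$I\otimes M$. Nuclearity is preserved by Morita equivalence, tensor
products, inductive limits, and crossed products by amenable groups.

\begin{defn}
  Let $G$ be an amenable locally compact group. We write $A\by{G}B$ if
  there is an action of $G$ on a $C^*$-algebra $A'$ such that
  $A'\sim A$ and $A'\rtimes G\sim B$.
\end{defn}

\begin{lem}
  \label{arrows}
  Suppose that $A\by{G}B$. Then
  \begin{enumerate}
  \item there is an action of $G$ on $A\otimes\KK$ such that
    $(A\otimes\KK)\rtimes G\cong B\otimes\KK$;
  \item $C\otimes A\by{G}C\otimes B$ for every $C^*$-algebra $C$;
  \item if $G$ is abelian, then $B\by{\widehat G}A$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $\alpha$ be the given action on $A'$. Since $G$ is amenable,
  \[
    (C\otimes A')\rtimes_{\id\otimes\alpha}G
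    \cong C\otimes(A'\rtimes_\alpha G).
  \]
  This gives (ii), and with $C=\KK$ it gives (i). Part (iii) follows
  from Takai's isomorphism
  $A'\rtimes_\alpha G\rtimes_{\hat\alpha}\widehat G\cong
  A'\otimes\KK(L^2(G))$ \cite{tak}.
\end{proof}

A \emph{Kirchberg algebra} is a separable, nuclear, simple, purely
infinite $C^*$-algebra. We need one case of the classification of these
algebras by Kirchberg and Phillips \cite{kp,phi}; see also
\cite[Chapters~7 and~8]{ror:book}.

\begin{thm}[Kirchberg, Phillips]
  \label{KP}
  A Kirchberg algebra that is $KK$-equivalent to $0$ is Morita
  equivalent to $\OO_2$. In particular, $S\otimes\OO_2\sim\OO_2$ for
  every nonzero simple separable nuclear $C^*$-algebra $S$.
\end{thm}

The second assertion requires no UCT hypothesis. The algebra
$S\otimes\OO_2$ is simple and purely infinite
\cite[Section~4.1]{ror:book}, and it is $KK$-equivalent to $0$ because
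$\OO_2$ is.

\section{The Absorption theorem}
\label{sec:absorption}

In this section we prove the following theorem, for which nuclearity is
not required.

\begin{thm}
  \label{absorption}
  If $A$ and $B$ are nonzero separable $C^*$-algebras, then there is a
  nonzero separable $C^*$-algebra $D$ such that
  \begin{enumerate}
  \item $A\otimes D\cong D\cong B\otimes D$;
  \item the only characteristic ideals of $D$ are $0$ and $D$.
  \end{enumerate}
  If $A$ and $B$ are both nuclear, or both commutative, then $D$ can be
  chosen to be so as well.
\end{thm}

The algebra $D$ will be an infinite tensor product of the following
kind. A \emph{marked algebra} is a pair $(C,h)$, where $C$ is a nonzero
$C^*$-algebra and $h\in C$ is strictly positive with $\|h\|=1$. Put
$P=C_0(0,1]$, and let $t\in P$ be the identity function. If $(C,h)$ is
a marked algebra, then $h\otimes t$ is a strictly positive element of
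$C\otimes P$ with spectrum $[0,1]$. Thus $f\mapsto f(h\otimes t)$ is an
injective homomorphism of $P$ into $C\otimes P$.

Let $(C_i,h_i)_{i\in\Lambda}$ be a countable family of marked algebras.
For a finite set $F\subset\Lambda$ put
\[
  C_F=\bigotimes_{i\in F}C_i
  \qquad\text{and}\qquad
  h_F=\bigotimes_{i\in F}h_i,
\]
with $C_\emptyset=\C$ and $h_\emptyset=1$. Then $(C_F,h_F)$ is again a
marked algebra. For $F\subset F'$ we have an injective homomorphism
\begin{equation}
  \label{connecting}
  C_F\otimes P\to C_{F'}\otimes P,\qquad
  c\otimes f\mapsto c\otimes f(h_{F'\setminus F}\otimes t).
\end{equation}
These maps form an inductive system. Indeed, if $F\subset F'\subset
F''$, then each of the two maps from $C_F\otimes P$ to
$C_{F''}\otimes P$ is the tensor product of the identity on $C_F$ with
a homomorphism taking the generator $t$ of $P$ to
$h_{F''\setminus F}\otimes t$. We define
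\[
  D(\Lambda)=\varinjlim_F\,(C_F\otimes P),
\]
and we let $z_\Lambda\in D(\Lambda)$ be the image of
$t\in C_\emptyset\otimes P$. At stage $F$ this element is
$h_F\otimes t$. Hence $z_\Lambda$ is a positive element of norm one
that lies in no proper ideal of $D(\Lambda)$.

\begin{lem}
  \label{isomorphisms}
  Let $(C_i,h_i)_{i\in\Lambda}$ be a countable family of marked
  algebras.
  \begin{enumerate}
  \item For each finite $F\subset\Lambda$ there is an isomorphism
    \[
      D(\Lambda)\to C_F\otimes D(\Lambda\setminus F)
    \]
    taking $c\otimes f\in C_F\otimes P$ to
    $c\otimes f(z_{\Lambda\setminus F})$. In particular, it takes
    $z_\Lambda$ to $h_F\otimes z_{\Lambda\setminus F}$.
  \item Let $(C'_j,h'_j)_{j\in\Lambda'}$ be another such family and let
    $\lambda>0$. Suppose that $\pi:\Lambda\to\Lambda'$ is a bijection
    with $C'_{\pi(i)}=C_i$ and $(h'_{\pi(i)})^\lambda=h_i$ for all $i$.
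    Then there is an isomorphism $D(\Lambda)\to D(\Lambda')$ taking
    $z_\Lambda$ to $z_{\Lambda'}^\lambda$.
  \end{enumerate}
\end{lem}

\begin{proof}
  The finite sets containing $F$ are cofinal. Over them, the system
  \eqref{connecting} is the tensor product of $C_F$ with the system
  defining $D(\Lambda\setminus F)$. This proves (i).

  For (ii), use $\pi$ to identify $C_F$ with $C'_{\pi(F)}$, and
  consider the isomorphisms
  \[
    C_F\otimes P\to C'_{\pi(F)}\otimes P,\qquad
    c\otimes f\mapsto c\otimes f(t^\lambda).
  \]
  To see that they intertwine the connecting maps, it suffices as above
  to follow the generator $t$. The required identity is
  \[
    h_{F'\setminus F}\otimes t^\lambda
    =\bigl(h'_{\pi(F'\setminus F)}\otimes t\bigr)^\lambda ,
  \]
  which holds by hypothesis.
\end{proof}

We also need two elementary observations about ideals. The first says
that a countable set of markings can detect all of them.

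\begin{lem}
  \label{markings}
  Let $C$ be a nonzero $C^*$-algebra, and let $H$ be dense in the set
  of strictly positive elements of norm one. For every nonzero ideal
  $I$ of $C$ there is $h\in H$ such that $\|h+I\|<1$.
\end{lem}

\begin{proof}
  Choose a positive $a\in I$ and a strictly positive $k\in C$, both of
  norm one. Then $b=a+k/2$ is strictly positive and $\|b\|\ge1$. Thus
  the image of $b/\|b\|$ in $C/I$ has norm at most $1/2$. Take $h\in H$
  at distance less than $1/2$ from $b/\|b\|$.
\end{proof}

\begin{lem}
  \label{slice}
  Every nonzero ideal $J$ of $C\otimes P$ contains a nonzero elementary
  tensor $c\otimes f$.
\end{lem}

\begin{proof}
  Regard $C\otimes P$ as $C_0((0,1],C)$, and let $J_s$ be the ideal
  $\{x(s):x\in J\}$ of $C$. By a partition of unity argument, $J$
  contains every $y\in C\otimes P$ such that $y(s)\in J_s$ for all $s$.
  Choose a positive $x\in J$ and a point $s_0$ with $\|x(s_0)\|=1$, and
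  put $c=(x(s_0)-\frac12)_+\ne0$. If $s$ belongs to the open set
  \[
    U=\{s\in(0,1]:\|x(s)-x(s_0)\|<\tfrac12\},
  \]
  then $\|x(s_0)+J_s\|<\frac12$, and so $c\in J_s$. Any nonzero
  $f\in P$ vanishing off $U$ will therefore do.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{absorption}]
We divide the argument into four steps.

\begin{step}
  We construct $D$. Let $\CC$ be the countable collection of algebras
  \[
    A^{\otimes l}\otimes B^{\otimes m}\otimes\C^n
    \qquad(l,m\ge0,\ n\ge1).
  \]
  Up to isomorphism, $\CC$ contains $\C$, $\C^2$, $A$ and $B$, and it
  is closed under tensor products. For each $C\in\CC$ choose a
  countable dense subset $H(C)$ of the set of strictly positive
  elements of norm one. By enlarging these sets we may assume that
  $(1,\frac12)\in H(\C^2)$, and that $h^\lambda\in H(C)$ whenever
  $h\in H(C)$ and $\lambda$ is a positive rational number. Put
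  \[
    \Lambda=\{(C,h,n):C\in\CC,\ h\in H(C),\ n\in\N\},
  \]
  and attach to the index $(C,h,n)$ the marked algebra $(C,h)$. Define
  \[
    D=D(\Lambda)\qquad\text{and}\qquad z=z_\Lambda .
  \]
  Then $D$ is nonzero and separable. It is nuclear, or commutative, if
  both $A$ and $B$ are.

  Each marked algebra in the family occurs infinitely often. Therefore,
  if $F\subset\Lambda$ is finite, Lemma~\ref{isomorphisms}(ii) with
  $\lambda=1$ gives an isomorphism $D(\Lambda\setminus F)\to D$ taking
  $z_{\Lambda\setminus F}$ to $z$. Combining it with
  Lemma~\ref{isomorphisms}(i), we obtain an isomorphism
  \begin{equation}
    \label{Psi}
    \Psi_F:D\to C_F\otimes D,\qquad
    \Psi_F(c\otimes f)=c\otimes f(z)\quad(c\in C_F,\ f\in P).
  \end{equation}
  Taking $F$ to be a singleton, we obtain for every $C\in\CC$ and every
  $h\in H(C)$ an isomorphism
  \begin{equation}
    \label{Phi}
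    \Phi_{C,h}:D\to C\otimes D,\qquad \Phi_{C,h}(z)=h\otimes z.
  \end{equation}
  This proves (i).

  If $\lambda$ is a positive rational number, then
  $(C,h,n)\mapsto(C,h^{1/\lambda},n)$ is a permutation of $\Lambda$.
  So Lemma~\ref{isomorphisms}(ii) also gives
  \begin{equation}
    \label{sigma}
    \sigma_\lambda\in\aut D,\qquad \sigma_\lambda(z)=z^\lambda .
  \end{equation}
\end{step}

\begin{step}
  \label{criterion}
  We show that if a characteristic ideal $J$ of $D$ contains $f(z)$ for
  some nonzero $f\in P$, then $J=D$.

  The set $\{g\in P:g(z)\in J\}$ is an ideal of $P$, so it equals
  $C_0(U)$ for an open set $U\subset(0,1]$. By \eqref{sigma} it
  contains $f(t^\lambda)$ for every positive rational $\lambda$. For
  fixed $s\in(0,1)$ the numbers $s^\lambda$ are dense in $(0,1]$, so
  $f(s^\lambda)\ne0$ for some such $\lambda$. Hence $U\supset(0,1)$ and
  $z-z^2\in J$. In other words, $z+J$ is a projection in $D/J$.

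  Now apply \eqref{Phi} with $C=\C^2$ and $h=(1,\frac12)$. We get an
  isomorphism $D\to D\oplus D$ taking $z$ to $(z,z/2)$. It takes $J$ to
  a characteristic ideal $J_1\oplus J_2$ of $D\oplus D$. Interchanging
  the summands is an automorphism, so $J_1=J_2$. The image of $z/2$ in
  $D/J_2$ is a projection of norm at most $\frac12$, and so it is zero.
  Since $z$ lies in no proper ideal, $J_1=J_2=D$. Thus $J=D$.
\end{step}

\begin{step}
  \label{spread}
  Let $J$ be any nonzero characteristic ideal of $D$. We find an
  algebra $C\in\CC$, a nonzero ideal $I$ of $C$, and an isomorphism
  $\Psi:D\to C\otimes D$ such that
  \begin{equation}
    \label{contains}
    I\otimes D\subset\Psi(J).
  \end{equation}

  For some finite $F\subset\Lambda$, the ideal $J\cap(C_F\otimes P)$ is
  nonzero. By Lemma~\ref{slice} it contains a nonzero element
  $c\otimes f$. Identify $C_F$ with a member $C$ of $\CC$, put
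  $\Psi=\Psi_F$, and let $I$ be the ideal of $C$ generated by $c$.
  Consider
  \[
    J'=\{d\in D:a\otimes d\in\Psi(J)\text{ for all }a\in I\}.
  \]
  This is an ideal of $D$. It contains $f(z)$, because
  $c\otimes f(z)\in\Psi(J)$ by \eqref{Psi}. Moreover, $\Psi(J)$ is
  characteristic in $C\otimes D$, so it is invariant under
  $\id\otimes\gamma$ for every $\gamma\in\aut D$. It follows that $J'$
  is characteristic. By Step~\ref{criterion} we have $J'=D$, which is
  \eqref{contains}.
\end{step}

\begin{step}
  We finish by showing that the ideal $J$ of Step~\ref{spread} is all
  of $D$. By Lemma~\ref{markings} there is $h\in H(C)$ such that
  $r=\|h+I\|<1$. Put $\Phi=\Phi_{C,h}$. Since $\Phi\inv\circ\Psi$ is an
  automorphism of $D$ and $J$ is characteristic, $\Phi(J)=\Psi(J)$. For
  each $a\in I$, \eqref{Phi} and \eqref{contains} now give
  \[
    \|z+J\|=\|h\otimes z+\Psi(J)\|\le\|(h-a)\otimes z\|=\|h-a\|.
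  \]
  Hence $\|z+J\|\le r<1$. Thus $J$ contains $g(z)$ for the nonzero
  function $g=(t-r)_+$, and a second application of
  Step~\ref{criterion} gives $J=D$. \qedhere
\end{step}
\end{proof}

We will use Theorem~\ref{absorption} in a form that involves only two
automorphisms.

\begin{cor}
  \label{two automorphisms}
  The algebra $D$ in Theorem~\ref{absorption} can be chosen to have two
  automorphisms whose only common invariant ideals are $0$ and $D$.
\end{cor}

\begin{proof}
  Let $D_0$ be as in Theorem~\ref{absorption}, and put $D=c_0(\Z,D_0)$.
  Then $D$ absorbs $A$ and $B$, and it is nuclear or commutative if
  $D_0$ is. Since $D_0$ is separable, there is a family
  $(\gamma_n)_{n\in\Z}$ that is dense in $\aut D_0$ for the topology of
  pointwise norm convergence. Define $\alpha,\gamma\in\aut D$ by
  \[
    (\alpha x)(n)=x(n-1)\qquad\text{and}\qquad
    (\gamma x)(n)=\gamma_n(x(n)).
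  \]
  An $\alpha$-invariant ideal has the form $c_0(\Z,J)$ for an ideal $J$
  of $D_0$. If it is also $\gamma$-invariant, then $\gamma_n(J)=J$ for
  all $n$. By density, every automorphism of $D_0$ maps $J$ into
  itself. Hence $J$ is characteristic, and so it is $0$ or $D_0$.
\end{proof}

\subsection*{Special case: commutative algebras}

Suppose that $C_i=C_0(X_i)$ for all $i$. If we use $s=h_F\otimes t$ in
place of $t$ as a coordinate at stage $F$, then the maps
\eqref{connecting} are induced by coordinate projections. Thus
$D=C_0(Y)$, where
\[
  Y=\Bigl\{(x,s)\in\Bigl(\prod_{i\in\Lambda}X_i\Bigr)\times(0,1]:
  s\le\prod_{i\in\Lambda}h_i(x_i)\Bigr\}.
\]
The inequality has two effects. It makes $Y$ locally compact. It also
forces $h_i(x_i)\to1$, so that by Lemma~\ref{markings} every point of
$Y$ has coordinates in every nonempty open subset of each of the spaces
involved. When the $X_i$ are finite, this is a construction of the same
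kind as Lelek's fan \cite{lel}. Theorem~\ref{absorption} becomes the
following locally compact counterpart of Uspenski\u{\i}'s theorem.

\begin{cor}
  For every nonempty second countable locally compact Hausdorff space
  $X$ there is another such space $Y$ for which $X\times Y$ is
  homeomorphic to $Y$ and every orbit of the homeomorphism group of $Y$
  is dense.
\end{cor}

\section{The Transitivity theorem}
\label{sec:transitivity}

We now combine the Absorption theorem with the constructions in
Appendix~\ref{appendix} to obtain our main result.

\begin{thm}
  \label{transitivity}
  Let $A$ and $B$ be nonzero separable nuclear $C^*$-algebras, and put
  \[
    (G_1,\dots,G_{10})=(\Z,\Z,\Z,\T,\T,\Z,\Z,\T,\T,\T).
  \]
  Then there are stable separable nuclear $C^*$-algebras
  $A_0,\dots,A_{10}$, and actions $\alpha_i$ of $G_i$ on $A_{i-1}$,
  such that
  \[
    A_0=A\otimes\KK,\qquad
    A_i\cong A_{i-1}\rtimes_{\alpha_i}G_i\quad(1\le i\le10),\qquad
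    A_{10}=B\otimes\KK .
  \]
\end{thm}

The middle four steps come from the next lemma.

\begin{lem}
  \label{bridge}
  If $A$ and $B$ are nonzero separable nuclear $C^*$-algebras, then
  there are separable nuclear $C^*$-algebras $E$ and $E'$ such that
  \[
    A\otimes E\cong E\cong B\otimes E
    \qquad\text{and}\qquad
    E\by{\Z}E'\by{\Z}\OO_2 .
  \]
\end{lem}

\begin{proof}
  Let $D$ be the nuclear algebra given by
  Corollary~\ref{two automorphisms}. Proposition~\ref{two steps}
  provides a locally compact space $\Omega$, a UHF algebra $Q$, a
  $C^*$-algebra $N$, and a nonzero simple $C^*$-algebra $S$ such that
  \[
    C_0(\Omega)\otimes D\otimes Q\by{\Z}N\otimes Q\by{\Z}S .
  \]
  All three terms are nuclear, because the first one is. Put
  \[
    E=C_0(\Omega)\otimes D\otimes Q\otimes\OO_2
    \qquad\text{and}\qquad
    E'=N\otimes Q\otimes\OO_2 .
  \]
  Then $E$ absorbs $A$ and $B$ because $D$ does. By
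  Lemma~\ref{arrows}(ii) we have $E\by{\Z}E'\by{\Z}S\otimes\OO_2$, and
  $S\otimes\OO_2\sim\OO_2$ by Theorem~\ref{KP}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transitivity}]
  Let $E$ and $E'$ be as in Lemma~\ref{bridge}, and let
  $\mathcal A_\theta$ be the rotation algebra of
  Proposition~\ref{Cuntz}. That proposition, together with
  Lemma~\ref{arrows}(iii), gives
  \[
    \C\by{\Z}C(\T)\by{\Z}\mathcal A_\theta\by{\Z}\OO_2
    \by{\T}E'\by{\T}E .
  \]
  Reversing every arrow by Lemma~\ref{arrows}(iii), we also have
  \[
    E\by{\Z}E'\by{\Z}\OO_2\by{\T}\mathcal A_\theta
    \by{\T}C(\T)\by{\T}\C .
  \]
  Tensor the first chain with $A$ and the second with $B$, using
  Lemma~\ref{arrows}(ii). The first then runs from $A$ to $A\otimes E$,
  and the second from $B\otimes E$ to $B$. Since
  $A\otimes E\cong B\otimes E$, they join to form a chain of ten arrows
  from $A$ to $B$, labeled by $G_1,\dots,G_{10}$. Let
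  $A_0,\dots,A_{10}$ be the stabilizations of its terms, and apply
  Lemma~\ref{arrows}(i).
\end{proof}

Taking $A=\C$ gives the promised characterization of nuclearity.

\begin{cor}
  \label{characterization}
  For a nonzero separable $C^*$-algebra $B$, the following are
  equivalent:
  \begin{enumerate}
  \item $B$ is nuclear;
  \item for suitable actions,
    \[
      B\otimes\KK\cong\KK\rtimes\Z\rtimes\Z\rtimes\Z\rtimes\T\rtimes\T
      \rtimes\Z\rtimes\Z\rtimes\T\rtimes\T\rtimes\T;
    \]
  \item $B$ can be obtained from $\C$ by finitely many Morita
    equivalences and crossed products by amenable locally compact
    groups.
  \end{enumerate}
\end{cor}

\begin{proof}
  Theorem~\ref{transitivity} shows that (i) implies (ii), and (ii)
  plainly implies (iii). The operations in (iii) preserve nuclearity.
\end{proof}

The theorem can also be read as an induction principle.

\begin{cor}
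  Suppose that a property of separable nuclear $C^*$-algebras is
  preserved by Morita equivalence and by crossed products by $\Z$ and
  by $\T$. If one nonzero separable nuclear $C^*$-algebra has the
  property, then all of them do.
\end{cor}

\begin{rem}
  Neither group can be omitted from Corollary~\ref{characterization},
  however many steps are allowed. If $G$ is compact, then $R\rtimes G$
  embeds in $R\otimes\KK(L^2(G))$, so compact groups lead from $\C$
  only to type~I algebras. By the Pimsner--Voiculescu sequence
  \cite{pv}, crossed products by $\Z$ lead from $\C$ only to algebras
  with finitely generated $K$-theory. By Connes' Thom isomorphism
  \cite{con:thom} this remains true if $\R$ is allowed as well, so $\T$
  cannot be replaced by $\R$.
\end{rem}

\subsection*{Special case: $\OO_2$-absorbing algebras}

The algebras that appear in Theorem~\ref{KR} need only the middle four
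steps. For every nonzero separable nuclear $B$, our chain with $A=\C$
gives
\[
  B\otimes\OO_2\otimes\KK\cong
  (\OO_2\otimes\KK)\rtimes\T\rtimes\T\rtimes\Z\rtimes\Z .
\]
In particular, the primitive ideal space of every nonzero separable
nuclear $C^*$-algebra is that of a fourfold crossed product of the one
simple algebra $\OO_2\otimes\KK$.

\appendix

\section{Crossed-product constructions}
\label{appendix}

Here we prove the two propositions that were used in
Section~\ref{sec:transitivity}. In a crossed product
$R\rtimes_\beta\Z$, we write $W$ for the canonical unitary multiplier,
so that $WaW^*=\beta(a)$. We write $\mathcal E$ for the canonical
faithful conditional expectation onto $R$.

\subsection{Skew products over an odometer}
\label{odometer}

Our first task is to encode several noncommuting automorphisms in a
single one. We do this with a skew product over a noncompact odometer,
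a locally compact Cantor system of the kind studied in \cite{dan}.

Put $\Sigma=\{0,1,\dots,5\}$ and $\Delta=\{1,2,3,4\}$. Let $\Omega$ be
the set of sequences $x=x_0x_1x_2\cdots$ in $\Sigma$ such that
$x_j\in\Delta$ for all large $j$. For a word
$u=u_0\cdots u_{k-1}\in\Sigma^k$, put
\[
  [u]=\{uy:y\in\Delta^{\N}\}
  \qquad\text{and}\qquad
  \bar u=\sum_{j<k}u_j6^j .
\]
Any two of the sets $[u]$ are nested or disjoint, and $[u]$ is the
disjoint union of the sets $[uj]$ with $j\in\Delta$. These sets form a
basis of compact open sets for a locally compact Hausdorff topology on
$\Omega$.

Regard $x\in\Omega$ as the $6$-adic integer $\sum_jx_j6^j$. For words
$u$ and $v$ of the same length we have
\begin{equation}
  \label{translation}
  vy+(\bar u-\bar v)=uy\qquad(y\in\Delta^{\N}).
\end{equation}
Given $n\in\Z$, call a word $u\in\Sigma^k$ \emph{$n$-good} if $k\ge1$,
$u_{k-1}\in\Delta$ and $6^{k-1}\ge|n|$. In that case
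$0\le\bar u-n<6^k$, so $n=\bar u-\bar v$ for some $v\in\Sigma^k$. Each
basic set is a finite disjoint union of sets $[u]$ with $u$ an $n$-good
word. It follows from \eqref{translation} that $x\mapsto x-n$ is a
homeomorphism of $\Omega$ that acts locally by changing a prefix.

Now let $\alpha_1,\dots,\alpha_4$ be automorphisms of a $C^*$-algebra
$D$. Put $\alpha_0=\alpha_5=\id$, and for $u\in\Sigma^k$ put
$\alpha_u=\alpha_{u_0}\circ\dots\circ\alpha_{u_{k-1}}$. If two points
of $\Omega$ agree eventually, write them as $uy$ and $vy$ with $u$ and
$v$ of the same length, and define
\[
  c(uy,vy)=\alpha_u\circ\alpha_v\inv .
\]
This does not depend on the length chosen, since
$\alpha_{uj}\circ\alpha_{vj}\inv=\alpha_u\circ\alpha_v\inv$. We have
$c(x,x')\circ c(x',x'')=c(x,x'')$, and $x\mapsto c(x,x-n)$ is locally
constant for each $n$. Hence
\[
  (\beta^nf)(x)=c(x,x-n)\bigl(f(x-n)\bigr)
\]
defines an action $\beta$ of $\Z$ on
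$C_0(\Omega,D)=C_0(\Omega)\otimes D$. Put
\[
  N=C_0(\Omega,D)\rtimes_\beta\Z .
\]

\begin{lem}
  \label{limit}
  The algebra $N$ is the inductive limit of the algebras
  $N_k=M_6^{\otimes k}\otimes D$, $k\ge0$, with the connecting maps
  $\id\otimes\varphi$, where
  \[
    \varphi:D\to M_6\otimes D,\qquad
    \varphi(a)=\sum_{j\in\Delta}e_{jj}\otimes\alpha_j\inv(a).
  \]
\end{lem}

\begin{proof}
  Index the matrix units of $M_6^{\otimes k}$ by pairs of words
  $u,v\in\Sigma^k$, and define a linear map $\psi_k:N_k\to N$ by
  \[
    \psi_k(e_{uv}\otimes a)
    =\bigl(1_{[u]}\otimes\alpha_u(a)\bigr)W^{\bar u-\bar v}.
  \]
  By \eqref{translation} and the definition of $c$,
  \[
    \beta^{\bar u-\bar v}\bigl(1_{[v]}\otimes\alpha_v(a)\bigr)
    =1_{[u]}\otimes\alpha_u(a),
  \]
  so we also have
  \[
    \psi_k(e_{uv}\otimes a)
    =W^{\bar u-\bar v}\bigl(1_{[v]}\otimes\alpha_v(a)\bigr).
  \]
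  The sets $[v]$ with $v\in\Sigma^k$ are pairwise disjoint, so the two
  formulas together show that $\psi_k$ is a $*$-homomorphism. It is
  injective, because it is injective on the full corner
  $e_{uu}\otimes D$.

  For $j\in\Delta$ we have
  $\overline{uj}-\overline{vj}=\bar u-\bar v$ and
  $\alpha_u=\alpha_{uj}\circ\alpha_j\inv$. Therefore
  \[
    \psi_k(e_{uv}\otimes a)
    =\sum_{j\in\Delta}
    \psi_{k+1}\bigl(e_{uj,vj}\otimes\alpha_j\inv(a)\bigr),
  \]
  that is, $\psi_k=\psi_{k+1}\circ(\id\otimes\varphi)$.

  Finally, the elements $(1_{[u]}\otimes a)W^n$, with $u$ an $n$-good
  word, span a dense subspace of $N$. If $u\in\Sigma^k$ and
  $n=\bar u-\bar v$ with $v\in\Sigma^k$, then this element is
  $\psi_k(e_{uv}\otimes\alpha_u\inv(a))$.
\end{proof}

The system in Lemma~\ref{limit} is stationary. As in Cuntz's
description of $\OO_n\otimes\KK$ as a crossed product \cite{cun}, this
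gives a shift automorphism of the stabilization.

\begin{lem}
  \label{shift}
  Suppose that the set $\{\alpha_1,\dots,\alpha_4\}$ is closed under
  inverses, and that its only common invariant ideals are $0$ and $D$.
  Then $\KK\otimes N$ has an automorphism $\rho$ whose only invariant
  ideals are $0$ and $\KK\otimes N$.
\end{lem}

\begin{proof}
  The identifications $N_{k+1}=M_6\otimes N_k$ respect the connecting
  maps, so they induce an isomorphism $\rho_0:N\to M_6\otimes N$.
  Choose an isomorphism $\kappa:\KK\otimes M_6\to\KK$, and put
  $\rho=(\kappa\otimes\id)\circ(\id\otimes\rho_0)$.

  Let $J$ be an ideal of $N$, and write
  $J\cap N_k=M_6^{\otimes k}\otimes I_k$, with $I_k$ an ideal of $D$.
  An element $a$ lies in $I_k$ exactly when
  $\varphi(a)\in M_6\otimes I_{k+1}$, so
  \begin{equation}
    \label{recursion}
    I_k=\bigcap_{j\in\Delta}\alpha_j(I_{k+1}).
  \end{equation}
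  We have $\rho(\KK\otimes J)=\KK\otimes J'$, where
  $J'\cap N_k=M_6^{\otimes k}\otimes I_{k+1}$. Thus, if $\KK\otimes J$
  is $\rho$-invariant, then all the $I_k$ are equal to one ideal $I$.
  By \eqref{recursion}, $I\subset\alpha_j(I)$ for all $j\in\Delta$.
  The same inclusions hold for the inverses, so $I$ is invariant under
  each $\alpha_j$. Hence $I$ is $0$ or $D$, and accordingly $J$ is $0$
  or $N$.
\end{proof}

\subsection{Simple crossed products}

An automorphism without nontrivial invariant ideals need not have a
simple crossed product. The usual remedy is to tensor with an
automorphism that has Rokhlin towers. Let $Q=\bigotimes_{n\ge1}M_n$,
and let $\nu=\bigotimes_{n\ge1}\ad s_n$, where $s_n\in M_n$ is the
cyclic permutation matrix.

\begin{lem}
  \label{Rokhlin}
  Let $\rho$ be an automorphism of a nonzero $C^*$-algebra $R$ whose
  only invariant ideals are $0$ and $R$. Then
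  $(R\otimes Q)\rtimes_{\rho\otimes\nu}\Z$ is simple.
\end{lem}

\begin{proof}
  Let $p_{n,1},\dots,p_{n,n}$ be the diagonal matrix units of the $n$th
  factor of $Q$, regarded as multipliers of the crossed product. The
  maps
  \[
    \mathcal E_n(x)=\sum_{j=1}^np_{n,j}\,x\,p_{n,j}
  \]
  are contractions that carry each ideal into itself. Let
  $a\in R\otimes M_1\otimes\dots\otimes M_l$, let $m\in\Z$, and let
  $n>\max(l,|m|)$. Then $a$ commutes with each $p_{n,j}$, and
  $p_{n,j}W^mp_{n,j}=0$ unless $m=0$. Thus
  $\mathcal E_n(aW^m)=\mathcal E(aW^m)$. It follows that
  $\mathcal E_n\to\mathcal E$ pointwise, and so $\mathcal E$ carries
  each ideal into itself.

  Let $J$ be a nonzero ideal of the crossed product. Since $\mathcal E$
  is faithful, $J\cap(R\otimes Q)$ is a nonzero
  $(\rho\otimes\nu)$-invariant ideal. It has the form $I\otimes Q$ with
  $I$ invariant under $\rho$. Hence $I=R$, and $J$ is the whole crossed
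  product.
\end{proof}

\begin{prop}
  \label{two steps}
  Let $D$ be a nonzero separable $C^*$-algebra having two automorphisms
  whose only common invariant ideals are $0$ and $D$. Then there are
  separable $C^*$-algebras $N$ and $S$, with $S$ nonzero and simple,
  such that
  \[
    C_0(\Omega)\otimes D\otimes Q\by{\Z}N\otimes Q\by{\Z}S .
  \]
\end{prop}

\begin{proof}
  Let $\alpha_1,\dots,\alpha_4$ be the two automorphisms and their
  inverses, and form $N$ as in \S\ref{odometer}. The first arrow comes
  from the definition of $N$ and Lemma~\ref{arrows}(ii). For the
  second, take $\rho$ from Lemma~\ref{shift} and put
  $S=(\KK\otimes N\otimes Q)\rtimes_{\rho\otimes\nu}\Z$. This algebra
  is simple by Lemma~\ref{Rokhlin}.
\end{proof}

\subsection{The Cuntz algebra}

R{\o}rdam \cite{ror:infinite} realized many Kirchberg algebras as
crossed products by trace-scaling automorphisms. We use his method with
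a coefficient algebra that is only two steps away from $\C$.

Let $\theta=(\sqrt5-1)/2$, and let $\mathcal A_\theta=C(\T)\rtimes\Z$
be the corresponding rotation algebra. We recall the facts that we need
from \cite{pv,rie:rotation,rie:cancellation,ee}. The algebra
$R=\mathcal A_\theta\otimes\KK$ is simple and nuclear and has real rank
zero. Up to scalars it has a unique nonzero densely defined lower
semicontinuous trace $\tau$. Suitably normalized, $\tau$ induces an
isomorphism of $K_0(R)$ onto $L=\Z+\theta\Z$. If $p,q\in R$ are
projections with $\tau(q)<\tau(p)$, then $q$ is equivalent to a proper
subprojection of $p$. Finally, $K_1(R)\cong\Z^2$, and the toral
automorphisms of $\mathcal A_\theta$ \cite{wat} show that every element
of $SL_2(\Z)$ is induced on $K_1(R)$ by a trace-preserving automorphism
of $R$.

\begin{prop}
  \label{Cuntz}
  We have $\C\by{\Z}C(\T)\by{\Z}\mathcal A_\theta\by{\Z}\OO_2$.
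\end{prop}

\begin{proof}
  Only the last arrow needs proof. We first find an automorphism of $R$
  that scales the trace. Let the discrete groups $L$ and $\Z$ act on
  $\R\times\Z$ by
  \[
    (k+l\theta)\cdot(s,m)=(s+k+l\theta,m+l)
    \qquad\text{and}\qquad
    (s,m)\cdot n=(s,m+n).
  \]
  These actions commute, and each is free and proper. The quotient by
  $\Z$ is $\R$, and the quotient by $L$ is identified with $\R/\Z$ by
  $(s,m)\mapsto s-m\theta$. The symmetric imprimitivity theorem
  (\cite[Theorem~1.1]{rae}, \cite[Corollary~4.1]{kmqw}) therefore gives
  $C_0(\R)\rtimes L\sim\mathcal A_\theta$, where $L$ acts on $\R$ by
  translation. Since $\theta^2+\theta=1$, the group $L$ is a ring in
  which $\theta$ is a unit. Thus dilation by $\theta$, on both $\R$ and
  $L$, induces an automorphism of $C_0(\R)\rtimes L$. It multiplies the
  trace coming from Lebesgue measure by $\theta$. After stabilizing we
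  obtain $\beta\in\aut R$ with $\tau\circ\beta=\theta\tau$.

  On $K_0(R)=L$, the map $1-\beta_*$ is multiplication by
  $1-\theta=\theta^2$, which is bijective. On $K_1(R)$, the map
  $\beta_*$ is an element of $GL_2(\Z)$. After composing $\beta$ with a
  trace-preserving automorphism, we may assume that this element is
  \[
    \begin{pmatrix}2&1\\1&1\end{pmatrix}
    \qquad\text{or}\qquad
    \begin{pmatrix}1&1\\1&0\end{pmatrix},
  \]
  according as its determinant is $1$ or $-1$. In either case
  $\det(1-\beta_*)=-1$. By the Pimsner--Voiculescu sequence \cite{pv},
  the algebra $S=R\rtimes_\beta\Z$ has trivial $K$-theory. It belongs
  to the bootstrap class, so it is $KK$-equivalent to $0$ \cite{rs}.

  No nonzero power of $\beta$ preserves $\tau$, so none is implemented
  by a unitary multiplier. Two results of Kishimoto
  \cite[Theorem~3.1 and Lemma~3.2]{kis} therefore apply. The first says
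  that $S$ is simple. The second says that, given a positive $a\in R$,
  finitely many $a_n\in R$ indexed by nonzero integers, and
  $\varepsilon>0$, there is a positive $x\in R$ of norm one such that
  \[
    \|xax\|\ge\|a\|-\varepsilon
    \qquad\text{and}\qquad
    \|xa_n\beta^n(x)\|\le\varepsilon\quad\text{for each $n$.}
  \]

  We use this to see that $S$ is purely infinite. Let $y\in S$ be
  positive and nonzero, normalized so that $a=\mathcal E(y)$ has norm
  one. Approximating $y$ by a finite sum $a+\sum_{n\ne0}a_nW^n$, we
  find a positive contraction $x\in R$ such that
  \[
    \|xax\|>\tfrac12\qquad\text{and}\qquad\|xyx-xax\|<\tfrac12 .
  \]
  Then $b=(xax-\frac12)_+$ is nonzero and is Cuntz subequivalent to
  $y$. Since $R$ has real rank zero, $\overline{bRb}$ contains a
  nonzero projection $p$, and $p$ is equivalent in $S$ to a projection
  in $\overline{ySy}$. Now $p$ is equivalent in $S$ to
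  $\beta(p)=WpW^*$. Since $\tau(\beta(p))=\theta\tau(p)<\tau(p)$, the
  projection $\beta(p)$ is in turn equivalent to a proper subprojection
  of $p$. Hence $p$ is infinite in $S$.

  Thus every nonzero hereditary subalgebra of $S$ contains an infinite
  projection. So $S$ is a Kirchberg algebra, and Theorem~\ref{KP} gives
  $S\sim\OO_2$.
\end{proof}

\end{document}
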